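\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{The adelic index of a semistable elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

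\begin{abstract}
We determine the index in $\GL_2(\Zh)$ of the Galois image of every semistable elliptic curve over $\Q$. Outside three explicit families, the index depends only on the largest degree of a cyclic isogeny in the isogeny class, and the image is cut out by an isogeny character and by square roots of discriminants. Exactly fourteen indices occur, each of them infinitely often, and the largest is $1536$. In particular, Zywina's conjecture on adelic indices holds for semistable curves, and a semistable curve is a Serre curve if and only if it has no rational isogeny of prime degree. The proofs are unconditional and do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ with minimal discriminant $\Delta_E$, and write $G_\Q := \Gal(\overline{\Q}/\Q)$. The action of $G_\Q$ on the torsion points of $E$ gives rise to representations
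\[
\rho_{E,\ell} \colon G_\Q \longrightarrow \GL_2(\F_\ell), \qquad
\rho_{E,\ell^\infty} \colon G_\Q \longrightarrow \GL_2(\Z_\ell), \qquad
\rho_E \colon G_\Q \longrightarrow \GL_2(\Zh),
\]
where $\ell$ is a prime. We put $G := \rho_E(G_\Q)$ and $G_\ell := \rho_{E,\ell^\infty}(G_\Q)$. When $E$ has no complex multiplication, Serre \cite{serre} proved that the \emph{adelic index}
\[
i(E) := [\GL_2(\Zh) : G]
\]
is finite and at least $2$. One calls $E$ a \emph{Serre curve} when $i(E) = 2$, and Jones \cite{jones} showed that almost all curves are of this kind. The problem of classifying the groups $G$ is known as Mazur's Program B \cite{mazurB}. A basic part of it is the following.

\begin{question} \label{mainquestion}
Which integers occur as $i(E)$, and for which curves $E$ does each of them occur?
\end{question}

Zywina \cite[Conjecture 1.5]{zywina2} has conjectured a list of $48$ possible indices, the largest being $2736$, and he has given an algorithm which computes $G$ for any one curve. The classifications in \cite{zywina2} and \cite{dhns} are conditional: they assume a positive answer to Serre's uniformity question, as well as the absence of unknown rational points on many modular curves of higher genus. Unconditionally, Mayle and Rakvi \cite{maylerakvi} have characterized the curves whose image is as large as a given obstruction modulo $2$ permits. More recently Finnerty, Genao, Mayle and Rakvi \cite{fgmr} have proved that $i(E)$ lies in Zywina's list whenever $E$ has a rational isogeny, using a product formula for the index and machine computations on modular curves.

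In this note we answer Question \ref{mainquestion} for all \emph{semistable} curves, that is, for all curves of squarefree conductor. For such curves $\rho_{E,\ell}$ is surjective when $\ell \geq 11$, by Mazur \cite{mazur}. Hence by \cite{zywina1} their index lies in an explicit list, apart from a finite but undetermined set of $j$-invariants. Compared with the semistable case of \cite{zywina1} and \cite{fgmr}, we allow no exceptions, we include the curves without isogenies, we find the exact set of indices, and we give the index of each curve by a closed formula. We do not use those papers, or the classification of $\ell$-adic images.

Since $\det \rho_E$ is the cyclotomic character, the Kronecker--Weber theorem gives
\begin{equation} \label{KW}
G \cap \SL_2(\Zh) = [G,G] \qquad \text{and} \qquad i(E) = [\SL_2(\Zh) : [G,G]]
\end{equation}
(see \cite[Lemma 1.7]{zywina2}). Our first result says that the division fields of a semistable curve are not entangled over the maximal abelian extension of $\Q$. This fails for general $E$, as is shown by the family with $\Q(E[2]) \subseteq \Q(E[3])$ studied by Brau and Jones \cite{braujones}.

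\begin{Theorem} \label{producttheorem}
If $E$ is semistable, then $[G,G] = \prod_\ell \, [G_\ell, G_\ell]$.
\end{Theorem}

Let $N = N(E)$ be the largest degree of a cyclic $\Q$-isogeny between two curves in the $\Q$-isogeny class of $E$, and set $J(N) := N^2 \prod_{\ell \mid N} (1 - \ell^{-2})$. If $N = 4$, then exactly one curve in the class has all of its $2$-torsion rational. To any curve
\begin{equation} \label{defofr}
y^2 = (x - \alpha_1)(x - \alpha_2)(x - \alpha_3) \quad (\alpha_i \in \Q, \; \alpha_1 < \alpha_2 < \alpha_3) \qquad \text{we attach} \qquad r := \frac{\alpha_3 - \alpha_2}{\alpha_2 - \alpha_1}.
\end{equation}

\begin{Definition} \label{defofexceptional}
A semistable curve $E$ is \textbf{exceptional} in the following three cases, in each of which we define an integer $\varepsilon(E)$.
\begin{enumerate}
\item[(a)] $N \in \{2, 6\}$, and $-\Delta_{E'}$ is a square for some $E'$ isogenous to $E$. Here $\varepsilon(E) := 4$.
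\item[(b)] $N = 9$, and $\Delta_{E'}/\Delta_{E''}$ is a cube, where $E' \to E''$ is a cyclic $9$-isogeny in the class. Here $\varepsilon(E) := 9$.
\item[(c)] $N = 4$, and the number $r$ in \eqref{defofr} is a square. Here $\varepsilon(E) := 32$ if $r$ or $16r$ is an eighth power, $\varepsilon(E) := 16$ if $r$ is any other fourth power, and $\varepsilon(E) := 4$ otherwise.
\end{enumerate}
If $E$ is not exceptional, we set $\varepsilon(E) := 1$.
\end{Definition}

\begin{Theorem} \label{indextheorem}
For every semistable elliptic curve $E$ over $\Q$, one has
\[
i(E) = 2 \gcd(2,N) \, J(N) \, \varepsilon(E).
\]
The set of adelic indices of semistable elliptic curves over $\Q$ is
\[
\{ 2, \, 12, \, 16, \, 48, \, 96, \, 144, \, 192, \, 288, \, 384, \, 768, \, 864, \, 1200, \, 1296, \, 1536 \},
\]
and each of these is attained for infinitely many $j$-invariants.
\end{Theorem}

\begin{remark}
The possible values of $N$, with the index of a non-exceptional curve, are as follows.
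\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|c|} \hline
N & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 12 & 16 & 18 & 25 \\ \hline
i(E) & 2 & 12 & 16 & 48 & 48 & 96 & 96 & 192 & 144 & 288 & 384 & 768 & 864 & 1200 \\ \hline
\end{array}
\]
Thus a semistable curve is a Serre curve exactly when $N = 1$. All fourteen indices in Theorem \ref{indextheorem} belong to Zywina's list, so his conjecture holds for semistable curves. The value $1536$ is attained by $y^2 = x(x+1)(x-16)$, of conductor $17$. By \eqref{KW}, the formula also applies to quadratic twists of semistable curves.
\end{remark}

For a non-exceptional class we also obtain the group $G$ itself. The images of isogenous curves differ only by a change of lattice, so we may suppose that there is a cyclic isogeny $E \to E'$ of degree $N$. Choose a basis whose first vector generates the kernel. An element $g = \mat{a}{b}{Nc}{d} \in G$ then acts on the torsion of $E'$ by $g' := \mat{a}{Nb}{c}{d}$. Let $\psi$ be the character of $G_\Q$ on the kernel, and let $\eta$, $\eta'$ be the characters of $\Q(\sqrt{\Delta_E})$, $\Q(\sqrt{\Delta_{E'}})$. We regard all three as characters of $\Zh^\times$ by means of the cyclotomic character. Let $\sgn$ be the character of $\GL_2(\Zh)$ given by the signature on $\GL_2(\F_2) \simeq S_3$.

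\begin{cor} \label{imagecorollary}
If $E$ as above is semistable and not exceptional, then
\[
G = \left\{ g = \begin{pmatrix} a & b \\ Nc & d \end{pmatrix} \in \GL_2(\Zh) : \; a \equiv \psi(\det g) \bmod N, \;\; \sgn g = \eta(\det g), \;\; \sgn g' = \eta'(\det g) \right\}.
\]
\end{cor}

\section{Proofs}

From now on $E$ is semistable. Subgroups of profinite groups are taken to be closed, generation is meant topologically, and $[g,g'] := gg'g^{-1}g'^{-1}$. We often use that a subgroup of a pro-$\ell$ group $H$ which surjects onto the Frattini quotient $H/\Phi(H)$ is equal to $H$. The $\ell$-adic cyclotomic character is denoted by $\chi$, and its reduction modulo $\ell$ by $\omega$. We put
\[
S_\ell := [G_\ell, G_\ell], \qquad i_\ell := [\SL_2(\Z_\ell) : S_\ell].
\]
The first lemma collects what we need to know about semistable curves.

\begin{lemma} \label{semistablelemma}
Let $\ell$ be a prime.
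\begin{enumerate}
\item[(a)] Inertia at a prime $p \neq \ell$ acts unipotently on $T_\ell E$, and it acts trivially on $E[\ell^k]$ if and only if $\ell^k \mid v_p(\Delta_E)$. For every $p$, an $\ell$-isogeny multiplies $v_p(\Delta_E)$ by $\ell$ or by $1/\ell$.
\item[(b)] If $\ell \mid N$, then $E[\ell]$ has semisimplification $1 \oplus \omega$. If $\ell \nmid N$, then $G_\ell = \GL_2(\Z_\ell)$.
\item[(c)] One has $N \leq 10$ or $N \in \{12, 16, 18, 25\}$.
\item[(d)] One has $v_2(j(E)) \leq 0$ or $v_2(j(E)) \geq 12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) comes from the Tate curve. By \cite[\S 5.4]{serre} and \cite[Proposition 2.1]{edixhoven}, either $\rho_{E,\ell}$ is surjective or its semisimplification is $1 \oplus \omega$. Suppose that it is surjective. For $\ell \geq 5$ this implies $G_\ell = \GL_2(\Z_\ell)$, by \cite[IV-23, Lemma 3]{serrebook}. For $\ell \in \{2,3\}$, no extension of $\Q$ with group $\GL_2(\F_\ell)$ is unramified at all primes $p \neq \ell$ (see \cite{tate} and \cite[p. 710]{serreoeuvres}). So by (a), $G_\ell$ contains a unipotent element which is non-trivial modulo $\ell$. Some conjugate of it has a different fixed line modulo $\ell$. In a suitable basis these two elements are opposite elementary matrices with unit entries, and so they generate $\SL_2(\Z_\ell)$. This proves (b).

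By (b), some curve isogenous to $E$ has a rational point of order $\prod_{\ell \mid N} \ell$. This number is therefore at most $10$, by Mazur's torsion theorem \cite{mazur}. By \cite{mazur} and \cite{kenku}, we also have $N \leq 19$ or $N \in \{21, 25, 27, 37, 43, 67, 163\}$. A curve with a cyclic $27$-isogeny has the integral $j$-invariant $-2^{15} \cdot 3 \cdot 5^3$. It cannot be semistable, as no elliptic curve over $\Q$ has good reduction everywhere. This proves (c).

For (d) we may assume good reduction at $2$, so that $v_2(j) = 3v_2(c_4)$. Here $c_4$ is odd if $a_1$ is odd, and $16 \mid c_4$ if $a_1$ is even.
\end{proof}

The commutator subgroup of $\GL_2(\Z_\ell)$ is $\SL_2(\Z_\ell)$ for odd $\ell$, and is the kernel of $\sgn$ on $\SL_2(\Z_2)$ for $\ell = 2$ (see \cite{zywina2}). Hence
\begin{equation} \label{goodprimes}
\ell \nmid N \; \Longrightarrow \; i_\ell = \gcd(2,\ell).
\end{equation}
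If instead $\ell \mid N$, then $S_\ell$ is a pro-$\ell$ group.

\medskip

\noindent \emph{Proof of Theorem \ref{producttheorem}.}
As in \cite{braujones}, we use Goursat's lemma to reduce to an entanglement of type $S_3$ between the primes $2$ and $3$. We then exclude this by considering ramification. The form of Goursat's lemma that we need is the following: if a proper subgroup of a product of two profinite groups surjects onto both factors, then it has a finite simple quotient which factors through both projections (see \cite[Lemma (5.2.1)]{ribet}).

The group $S := [G,G]$ surjects onto each $S_\ell$. For $\ell \geq 5$, every finite simple quotient of $S_\ell$ has order divisible by $\ell$, while $\prod_{p < \ell} \SL_2(\Z_p)$ has order prime to $\ell$. By induction on $\ell$, it is therefore enough to show that $S$ surjects onto the product of its $2$-adic and $3$-adic projections.

Suppose that it does not. The only simple quotient of the $3$-adic projection is $\Z/3\Z$, so some surjection $S \to \Z/3\Z$ factors through both projections. Then $N$ is odd, and the kernel of this surjection is $S' := \{ g \in S : g \equiv I \bmod 2 \}$. The group $G$ acts on $S/S'$ by conjugation through $\sgn$. If $g \in G$ has trivial $3$-adic component, then so does $[g,s]$ for each $s \in S$, and hence $g$ acts trivially on $S/S'$. Thus the non-trivial character $\sgn$ of $G$ factors through $G_3$, and so through $\rho_{E,3}(G_\Q)$. By Lemma \ref{semistablelemma}(b), the determinant is the only character of order $2$ of the latter group.

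It follows that $\Q(E[2])$ is a cyclic cubic extension of $\Q(\sqrt{-3})$. By Lemma \ref{semistablelemma}(a) this extension is unramified away from $2$. It is tame at $2$, so its conductor divides $2$. But $\Q(\sqrt{-3})$ has class number one and its units surject onto $\F_4^\times$, so its ray class group modulo $2$ is trivial. This is a contradiction. \hfill $\Box$

\medskip

By \eqref{KW} and Theorem \ref{producttheorem}, we have $i(E) = \prod_\ell i_\ell$. Each $i_\ell$ is invariant under quadratic twist. It is also invariant under isogeny, since conjugation by $\GL_2(\Q_\ell)$ preserves the Haar measure of $\SL_2(\Q_\ell)$.

Let $\ell \mid N$ and $n := v_\ell(N)$. Choose a chain of $\ell$-isogenies $E_0 \to E_1 \to \dots \to E_n$ in the class of $E$ whose composite is cyclic, and write $\Delta_k := \Delta_{E_k}$. The chain cannot be extended, so each of $E_0$ and $E_n$ has exactly one Galois-stable subgroup of order $\ell$. Theorem \ref{indextheorem} will be deduced from the next two propositions, which hold for any such chain.

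\begin{proposition} \label{oddprop}
If $\ell$ is odd, then $i_\ell = J(\ell^n)$, except that $i_3 = 648$ when $\ell^n = 9$ and $\Delta_0/\Delta_2$ is a cube.
\end{proposition}

\begin{proposition} \label{evenprop}
If $\ell = 2$, then $i_2 = 3 \cdot 4^n = 4J(2^n)$, except in the following cases.
\begin{enumerate}
\item[(a)] If $n = 1$ and $-\Delta_0$ or $-\Delta_1$ is a square, then $i_2 = 48$.
\item[(b)] If $n = 2$ and the number $r$ attached to $E_1$ by \eqref{defofr} is a square, then $i_2 = 1536$ if $r$ or $16r$ is an eighth power, $i_2 = 768$ if $r$ is any other fourth power, and $i_2 = 192$ otherwise.
\end{enumerate}
\end{proposition}

\noindent \emph{Proof of Theorem \ref{indextheorem}.}
In view of \eqref{goodprimes} and Lemma \ref{semistablelemma}(c), the formula for $i(E)$ follows once we show that the exceptions in the two propositions do not arise for $N \in \{10, 12, 18\}$. Note that an isogeny of odd degree preserves the $2$-torsion, and hence the discriminant modulo squares. We use the fact that every affine rational point on each of the curves
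\begin{equation} \label{rankzero}
y^2 = x(x^2 - x - 1), \qquad y^2 = x(x-1)(x-4), \qquad y^2 = x^3 - 1
\end{equation}
has $y = 0$. These are curves of conductor $80$, $48$ and $144$ in the tables of \cite{cremona}.

Let $N = 10$, and suppose that $-\Delta_{E'}$ is a square for some $E'$ in the class. After an isogeny of odd degree, $E'$ has a rational point of order $10$. By \cite[Table 3]{kubert}, $\Delta_{E'}$ is then a square times $(2t-1)(4t^2 - 2t - 1)$ for some $t \in \Q$. Putting $x = 1 - 2t$, we obtain a point with $y \neq 0$ on the first curve in \eqref{rankzero}, which is impossible.

Let $N = 12$. The curve \eqref{defofr} is a twist of the Legendre curve $y^2 = x(x-1)(x-\lambda)$ with $\lambda = -r$, whose $3$-division polynomial $3x^4 - 4(1+\lambda)x^3 + 6\lambda x^2 - \lambda^2$ thus has a rational root. Solving for $\lambda$, one finds that the root is $-t^2/(2t+1)$ and that $\lambda = t^3(t+2)/(2t+1)$, for some $t \in \Q$. If $r$ were a square, then $x = -2t$ would give a point with $y \neq 0$ on the second curve in \eqref{rankzero}.

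Suppose next that $9 \mid N$, and consider any chain as above for $\ell = 3$. Then $E_1[3] \simeq \Z/3\Z \oplus \mu_3$, so $\Delta_1$ is a cube. Order the chain so that $E_0 = E_1/\mu_3$. Then $E_0$ has a model $y^2 + a_1xy + a_3y = x^3$, and its quotient $E_1$ by $\langle (0,0) \rangle$ has a model of discriminant $a_3(a_1^3 - 27a_3)^3$. Thus $a_3$ is a cube, and we may write
\begin{equation} \label{hesse}
E_0 : \; y^2 + axy + y = x^3, \qquad c_4 = a(a^3 - 24), \qquad \Delta = a^3 - 27.
\end{equation}
Here $v_3(a) \leq 0$, since otherwise this model is minimal at $3$ with additive reduction. The number $t := a - 3$ is the usual coordinate on $X_0(9)$, on which the Fricke involution is $t \mapsto 27/t$. Modulo cubes, we therefore have $\Delta_0 \equiv t(t^2 + 9t + 27)$ and $\Delta_2 \equiv t^2 + 9t + 27$, so that
\begin{equation} \label{cubecondition}
\Delta_0/\Delta_2 \text{ is a cube} \; \Longleftrightarrow \; a - 3 \text{ is a cube}.
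\end{equation}

Now let $N = 18$. A point of order $2$ on \eqref{hesse} satisfies $(ax+1)^2 = -4x^3$. Hence for some $w \in \Q^\times$ we have
\[
a = 2w + \frac{1}{w^2}, \qquad a^3 - 27 = \frac{(w^3-1)^2(8w^3+1)}{w^6}, \qquad t = \frac{(w-1)^2(2w+1)}{w^2}.
\]
The third curve in \eqref{rankzero}, with $x = -2w$, shows that $-\Delta_0$ is not a square. As every curve in the class lies on such a chain, case (a) of Proposition \ref{evenprop} does not occur. Suppose that $t$ is a cube, and write $w = m/k$ in lowest terms, so that $t = (m-k)^2(2m+k)/(m^2k)$. Since $v_3(t) \leq 0$, we have $3 \nmid m-k$. If $k$ is odd, then $m$, $k$, $m-k$, $2m+k$ are pairwise coprime, so $m$, $k$, $m-k$ are non-zero cubes. If $k = 2k'$, then in the same way $m$, $k'$, $m+k'$ are non-zero cubes. Both contradict Fermat's last theorem for cubes. This proves the formula for $i(E)$, and it shows that $i(E)$ is one of the fourteen listed values.

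It remains to realize each value infinitely often. Let $m \equiv 1 \bmod 3$ be a prime larger than $19$. By Lemma \ref{semistablelemma}(b), each prime $\ell \mid N$ divides $\#E(\F_p)$ for every good prime $p \neq \ell$.
\begin{itemize}
\item The curve $y^2 + xy = x^3 + m$ has $c_4 = 1$, so it is semistable. It has index $2$ by \cite{daniels}.
\item The curve $y^2 + xy = x^3 + mx$ has coprime invariants $c_4 = 1 - 48m$ and $\Delta = m^2(1-64m)$, and it has $4$ points over $\F_2$. The $2$-isogenous curve has discriminant $m$ modulo squares. So $N = 2$, and the index is $12$.
\item The curve $y^2 + xy + my = x^3$ has coprime invariants $c_4 = 1 - 24m$ and $\Delta = m^3(1-27m)$, and it has $3$ points over $\F_3$. Neither $\Delta$ nor the discriminant $m(1-27m)^3$ of the $3$-isogenous curve is a cube. So $N = 3$, and the index is $16$.
\item The Frey curve $y^2 = x(x+1)(x - 16m^k)$ is semistable and has good ordinary reduction at $2$, so $N$ is a power of $2$. Here $r = 16m^k$. For $k = 1, 2, 4, 8$, none of the discriminants $-r$, $1+r$, $r(1+r)$ (modulo squares) of the $2$-isogenous curves is a square. So $N = 4$, and the indices are $48$, $192$, $768$, $1536$.
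\item The curve \eqref{hesse} with $a = 3 + m^k$ is semistable and has no rational point of order $2$, so $N = 9$. By \eqref{cubecondition}, the values $k = 1, 3$ give the indices $144$, $1296$.
\end{itemize}
The six remaining indices belong to $N = 7, 10, 12, 16, 18, 25$, and these values of $N$ are maximal for divisibility in Lemma \ref{semistablelemma}(c). For them we take, respectively, the one-parameter families of curves containing $\Z/7\Z$, $\Z/10\Z$, $\Z/12\Z$ and $\Z/2\Z \oplus \Z/8\Z$, the family \eqref{hesse} with $a = 2w + w^{-2}$, and the family with $E[5] \simeq \Z/5\Z \oplus \mu_5$. Their members are semistable at every $p > 7$, since in the case of additive reduction the prime-to-$p$ torsion over $\Q_p$ has order at most $4$. Each family has a rational cusp. If the parameter is $p$-adically close to this cusp for all $p \leq 7$, then the reduction at these primes is potentially multiplicative, and a twist by a divisor of $210$ (of either sign) is semistable. This proves Theorem \ref{indextheorem}, subject to the two propositions. \hfill $\Box$

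\medskip

\noindent \emph{Proof of Corollary \ref{imagecorollary}.}
The set on the right-hand side is a group containing $G$. If $N$ is odd, its last two conditions coincide. If $N$ is even, then $\sgn g = (-1)^b$ and $\sgn g' = (-1)^c$. So its intersection with $\SL_2(\Zh)$ has index $2\gcd(2,N)J(N)$, which equals $i(E)$. \hfill $\Box$

\medskip

We turn to the two propositions. Let $\Gamma_0(\ell^n)$ be the group of matrices
\[
\begin{pmatrix} a & b \\ \ell^n c & d \end{pmatrix} \in \GL_2(\Z_\ell) \qquad (c \in \Z_\ell),
\]
on which we view $a, b, c, d$ as functions. In a suitable basis, $\Gamma := \rho_{E_0,\ell^\infty}(G_\Q)$ lies in $\Gamma_0(\ell^n)$, and it acts on $E_0[\ell]$ by $\mat{a}{b}{0}{d}$ and on $E_n[\ell]$ by $\mat{a}{0}{c}{d}$.

Put $e := \mat{0}{1}{0}{0}$, $f := \mat{0}{0}{1}{0}$ and $h := \mat{1}{0}{0}{-1}$. Let $V_k \subseteq \sll(\F_\ell)$ be the space of all $X \bmod \ell$ with $I + \ell^k X \in S_\ell$. Taking $\ell$-th powers shows that $V_k \subseteq V_{k+1}$ when $\ell^k > 2$. If $S_\ell$ is trivial modulo $\ell^m$ for some $m \geq 1$, then
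\begin{equation} \label{layers}
i_\ell = |\SL_2(\Z/\ell^m\Z)| \prod_{k \geq m} [\sll(\F_\ell) : V_k].
\end{equation}

\begin{proof}[Proof of Proposition \ref{oddprop}]
We begin with a Frattini argument of the kind used by Greenberg \cite{greenberg}. The group $S_\ell = [\Gamma,\Gamma]$ lies in the pro-$\ell$ group
\[
K := \{ g \in \Gamma_0(\ell^n) : \; \det g = 1, \; a \equiv 1 \bmod \ell^n \},
\]
which has index $J(\ell^n)$ in $\SL_2(\Z_\ell)$. Each element of $K$ factors in $K$ as lower unipotent times diagonal times upper unipotent. Applying this also to the products $\mat{1}{b}{0}{1}\mat{1}{0}{\ell^n}{1}$, we see that $K$ is generated by $I + e$ and $I + \ell^n f$. Hence $\varphi := (b,c) \bmod \ell$ identifies $K/\Phi(K)$ with $\F_\ell^2$.

The map $\varphi$ is also a homomorphism on $P := \{ g \in \Gamma : a \equiv d \equiv 1 \bmod \ell \}$. Conjugation by $\Gamma$ multiplies its two coordinates by $a/d$ and $d/a$, which reduce to $\omega$ and $\omega^{-1}$ in some order. In particular, if $z \in \Gamma$ is a complex conjugation, then $\varphi([z,g]) = -2\varphi(g)$ for $g \in P$. So $S_\ell = K$ whenever $\varphi(P) = \F_\ell^2$.

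Neither coordinate of $\varphi$ vanishes on $P$. Otherwise $E_0[\ell]$ or $E_n[\ell]$ would have Galois image of order prime to $\ell$, and so it would contain two stable lines. If $\ell \geq 5$, then $\omega \neq \omega^{-1}$, and it follows that $\varphi(P) = \F_\ell^2$.

Let $\ell = 3$. Then $\varphi(P) \neq \F_3^2$ if and only if the sextic fields $\Q(E_0[3])$ and $\Q(E_n[3])$ coincide. By \cite[\S 5.3]{serre}, these fields are $\Q(\mu_3, \Delta_0^{1/3})$ and $\Q(\mu_3, \Delta_n^{1/3})$. Thus $\Delta_0$ is not a cube, and the fields coincide if and only if $\Delta_0\Delta_n$ or $\Delta_0/\Delta_n$ is a cube. At each bad prime, the ratio $v_p(\Delta_n)/v_p(\Delta_0)$ lies in $\{3, 1/3\}$ if $n = 1$, and in $\{9, 1, 1/9\}$ if $n = 2$. Since $\Delta_0$ is not a cube, the only possibility is that $n = 2$ and $\Delta_0/\Delta_2$ is a cube.

In that case we work with $E_1$, in a basis for which $z = h$. Now $\Gamma = P \rtimes \langle z \rangle$, where $P$ is the kernel of reduction modulo $3$. Let $\mathfrak{p} := \{ X \bmod 3 : I + 3X \in P \}$. The two off-diagonal entries of $X$ describe the action on $E_0[3]$ and $E_2[3]$, so they are non-zero linear forms on $\mathfrak{p}$ with the same kernel. As $\mathfrak{p}$ is stable under $z$, we have
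\[
\mathfrak{p} = \F_3 (e \pm f) \oplus \mathfrak{d},
\]
where $\mathfrak{d}$ consists of diagonal matrices. Since $E_1[3]$ is reducible, the reduction at $3$ is ordinary or multiplicative. So inertia at $3$ acts on $T_3E_1$ triangularly, with characters $\chi$ and $1$, and the line on which it acts by $\chi$ reduces to the coordinate line $\mu_3$. An inertia element with $\chi = 4$ shows that $\mathfrak{d}$ contains a non-scalar matrix. Therefore $[\mathfrak{p},\mathfrak{p}] = \F_3(e \mp f)$.

Commutators with $z$ give $e \pm f \in V_1$, and commutators within $P$ give $e \mp f \in V_2$. Hence $e, f \in V_2$, and then $h \in [V_1,V_2] \subseteq V_3$. On the other hand, $z$ acts by inversion both on $S_3/[P,P]$ and on the reduction $I + 9[\mathfrak{p},\mathfrak{p}]$ of $[P,P]$ modulo $27$. So $z$ acts as $-1$ on $V_1 \subseteq \mathfrak{p}$ and on $V_2$. We conclude that $\dim V_1 = 1$, $\dim V_2 = 2$ and $\dim V_k = 3$ for $k \geq 3$. By \eqref{layers}, $i_3 = 24 \cdot 9 \cdot 3 = 648$.
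\end{proof}

The proof of Proposition \ref{evenprop} requires two lemmas. Define
\[
K_n := \{ g \in \Gamma_0(2^n) : \; \det g = 1, \; a \equiv 1 \bmod 2^n, \; b \equiv c \equiv 0 \bmod 2 \},
\]
a subgroup of index $3 \cdot 4^n$ in $\SL_2(\Z_2)$, together with the surjective homomorphism
\[
\theta \colon K_n \longrightarrow \F_2^3, \qquad \theta(g) := \left( \frac{a-1}{2^n}, \, \frac{b}{2}, \, \frac{c}{2} \right).
\]
For $n \geq 2$, the triangular factorization writes $K_n$ as a product of three procyclic groups, so that $\ker \theta = \Phi(K_n)$. For $n \leq 2$ the following lemma may be compared with the computer calculations in \cite[\S 2]{maylerakvi}.

\begin{lemma} \label{genericlemma}
Let $n \geq 1$, and let $\Gamma \subseteq \Gamma_0(2^n)$ be any subgroup which $(b, c, \det)$ maps onto $\F_2 \times \F_2 \times (\Z/4\Z)^\times$. Then $[\Gamma,\Gamma] = K_n$.
\end{lemma}

\begin{proof}
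We have $[\Gamma,\Gamma] \subseteq K_n$, because $a \bmod 2^n$, $b \bmod 2$ and $c \bmod 2$ are characters of $\Gamma_0(2^n)$. Choose $x, y, z \in \Gamma$ with images $(1,0,1)$, $(0,1,1)$, $(0,0,-1)$. Note that $z$ has $a - d \equiv 2 \bmod 4$. In general,
\[
[g,g'] - I = \begin{pmatrix} 2^n(bc' - b'c) & b'(a-d) - b(a'-d') \\ 2^n\left( c(a'-d') - c'(a-d) \right) & -2^n(bc' - b'c) \end{pmatrix} (g'g)^{-1}.
\]
From this we read off that $\theta([x,y]) = (1,*,*)$, $\theta([x,z]) = (0,1,0)$ and $\theta([y,z]) = (0,0,1)$. So $\theta$ is surjective on $[\Gamma,\Gamma]$, which proves the lemma for $n \geq 2$.

If $n = 1$, then $x^2$ has $b \equiv 2 \bmod 4$. After the conjugation which halves the upper right entry, the group $\langle x^2, y, z \rangle$ satisfies the hypothesis with $n = 2$. Conjugating back, we find that $[\Gamma,\Gamma]$ contains every element of $\SL_2(\Z_2)$ congruent to $I$ modulo $4$. In particular it contains $\ker \theta$.
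\end{proof}

Let $\Gamma(2)$ be the kernel of $\GL_2(\Z_2) \to \GL_2(\F_2)$, and put
\[
u := \begin{pmatrix} 1 & 0 \\ 2 & 1 \end{pmatrix}, \qquad
\beta(a,b) := \begin{pmatrix} a & b \\ 0 & 1 \end{pmatrix}, \qquad
u_b := \begin{pmatrix} 1 + 2b & -2b^2 \\ 2 & 1 - 2b \end{pmatrix}.
\]
We have $\beta(a,b) \, u \, \beta(a,b)^{-1} = u_b^{1/a}$, as well as
\begin{equation} \label{commutators}
\begin{split}
[\beta(a,b), u] &= I + \frac{2}{a} \begin{pmatrix} b + 2b^2 & -b^2 \\ 1 - a + 2b & -b \end{pmatrix}, \\
[\beta(a,b), \beta(a',b')] &= \beta\big(1, \, (a-1)b' - (a'-1)b\big).
\end{split}
\end{equation}
Consider the subgroup
\[
W := \left\{ \begin{pmatrix} a & b \\ 2c & d \end{pmatrix} \in \SL_2(\Z_2) : \; c \in \Z_2, \;\; a \equiv 1 \bmod 4, \;\; b \equiv 2(a-1) \bmod 16 \right\}.
\]
It contains $u$. It is normalized by the diagonal matrices, and also by $\beta(1,2)$, since $a \equiv d \bmod 8$ on $W$. Hence $W$ is normal in $\Gamma(2)$. Each class in $\Gamma(2)/{\pm W}$ contains a matrix $\beta(a,b)$, where $a$ is unique and $b \in 2\Z_2$ is unique modulo $16$. The next lemma is a Galois-theoretic form of the classical fact that $(\lambda/16)^{1/8}$ is a modular function of $2$-power level.

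\begin{lemma} \label{legendrelemma}
Let $\lambda \in \Q \smallsetminus \{0,1\}$, and let $\rho$ be the $2$-adic representation of $y^2 = x(x-1)(x-\lambda)$. Choose an eighth root $\gamma$ of $\lambda/16$, and define $\kappa \colon G_\Q \to \Z/8\Z$ by $\sigma(\gamma) = \zeta_8^{\kappa(\sigma)} \gamma$, where $\zeta_m := e^{2\pi i/m}$. Then, in a suitable basis,
\[
\rho(\sigma) \in \pm W \cdot \beta(\chi(\sigma), 2\kappa(\sigma)) \qquad \text{for all } \sigma \in G_\Q.
\]
\end{lemma}

\begin{proof}
First regard $\lambda$ as a variable, so that $\rho$ is a representation of the fundamental group of $\mathbb{P}^1_\Q \smallsetminus \{0,1,\infty\}$ in $\Gamma(2)$. We use the classical uniformization by the lattice with basis $(1,\tau)$, for which $\lambda \in 16s(1 + s\Z[[s]])$ with $s = e^{\pi i \tau}$. The point $\lambda = 1$ is the cusp $\tau = 0$, whose monodromy is generated by $u$ up to sign. Since $u \in W$, the reduction of $\rho$ modulo $\pm W$ factors through the fundamental group of $\mathbb{P}^1_\Q \smallsetminus \{0,\infty\}$. The absolute Galois group of $\Q((s))$ surjects onto this group.

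Over $\Q((s))$, the curve is a quadratic twist of the Tate curve with parameter $s^2$, and our basis consists of the $2$-power roots of $1$ and of $s^2$. So Galois acts by $\pm \beta(\chi, 2\kappa_s)$, where $\kappa_s$ is the Kummer cocycle of $s$. As $\lambda/(16s)$ is an eighth power in $\Q[[s]]$, the formula holds on the whole fundamental group, and we may specialize it. Finally, changing $\gamma$ amounts to conjugating by a power of $\beta(1,2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{evenprop}]
The characters $b \bmod 2$, $c \bmod 2$ and $\det \bmod 4$ of $\Gamma$ cut out $\Q(\sqrt{\Delta_0})$, $\Q(\sqrt{\Delta_n})$ and $\Q(\sqrt{-1})$. So Lemma \ref{genericlemma} gives
\begin{equation} \label{independence}
-1, \, \Delta_0, \, \Delta_n \text{ are independent in } \Q^\times/\Q^{\times 2} \; \Longrightarrow \; i_2 = 3 \cdot 4^n.
\end{equation}
For any choice of chain, neither $\Delta_0$ nor $\Delta_n$ is a square, since the chain cannot be extended. We write $\sim$ for equality modulo squares. Recall that $y^2 = x(x^2 + Ax + B)$ has discriminant $\sim A^2 - 4B$, and that its quotient by $(0,0)$ has discriminant $\sim B$. In particular, the three curves $2$-isogenous to $y^2 = x(x-1)(x-\lambda)$ have discriminants $\sim \lambda$, $1 - \lambda$ and $\lambda(\lambda - 1)$.

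\medskip

\noindent \emph{The cases $n = 3$ and $n = 4$.}
Here $\Delta_2$ is a square. So $E_1$ is a twist of a Legendre curve with $\lambda = t^2$, and $E_2$ is its quotient by $(0,0)$, a twist of $y^2 = x(x - (1+t)^2)(x - (1-t)^2)$. The two other neighbours of $E_1$ have discriminants $\sim \pm(1 - t^2)$, and the two other neighbours of $E_2$ have discriminants $\sim \pm t$. Either of the first two can serve as $E_0$, so $\Delta_0 \not\sim \pm 1$. By symmetry, $\Delta_n \not\sim \pm 1$.

If $n = 3$, then $\Delta_0\Delta_3 \sim \pm t(1-t^2)$. If $n = 4$, we may suppose that $t = s^2$. We can then repeat the computation starting from $E_2$, whose Legendre parameter is $(2s/(1+s^2))^2$. This gives $\Delta_4 \sim \pm 2s(1+s^2)$, and so $\Delta_0\Delta_4 \sim \pm 2s(1-s^2)$. By Fermat, the curves $y^2 = x^3 - x$ and $2y^2 = x^3 - x$ have no affine rational points with $y \neq 0$. Hence $\Delta_0\Delta_n \not\sim \pm 1$, and \eqref{independence} applies.

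\medskip

\noindent \emph{The case $n = 1$.}
Write $E_0$ as $y^2 = x(x^2 + Ax + B)$. The numbers $\Delta_0 \sim A^2 - 4B$ and $\Delta_1 \sim B$ are not both negative, and by Lemma \ref{semistablelemma}(a) their squarefree parts are coprime. Thus $\Delta_0\Delta_1 \not\sim \pm 1$, and \eqref{independence} applies unless we are in case (a).

By symmetry, suppose that $\Delta_0 \sim -1$, so that $4B = A^2 + C^2$ with $C \in \Q^\times$. If $v_2(B)$ were odd, then $v_2(A) = v_2(C)$, and $j(E_0) = 2^8(A^2 - 3B)^3/(B^2(A^2 - 4B))$ would have valuation $7$, against Lemma \ref{semistablelemma}(d). Hence $-1$, $2$, $\Delta_1$ are independent modulo squares. Now $\Gamma$ lies in
\[
H := \{ g \in \Gamma_0(2) : \; \det g \equiv 1 + 2b \bmod 4 \}.
\]
This group contains $u$ and the commuting elements $\beta(-1,-1)$ and $\beta(5,2)$. By \eqref{commutators},
\[
k_1 := [\beta(-1,-1), u] = -\begin{pmatrix} 1 & -2 \\ 0 & 1 \end{pmatrix}, \quad
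k_2 := uk_1u^{-1} = -\begin{pmatrix} 5 & -2 \\ 8 & -3 \end{pmatrix}, \quad
k_3 := [\beta(5,2), u] = \begin{pmatrix} 5 & -8/5 \\ 0 & 1/5 \end{pmatrix}.
\]
Since $H \cap \SL_2(\Z_2) = \langle -I, u, k_1 \rangle$, the three elements $u$, $\beta(-1,-1)$, $\beta(5,2)$ generate $H$ modulo scalars. So the Frattini quotient of $H/\Z_2^\times$ is given by $(c \bmod 2, \, \det \bmod 8)$, and $\Gamma$ surjects onto it. It follows that $[\Gamma,\Gamma] = [H,H]$.

Let $K'$ be the group of matrices in $\SL_2(\Z_2)$ with lower left entry divisible by $8$, with $b$ even, and with $a \equiv 1 + b \bmod 4$. It has index $48$. It is normalized by $u$, by $\beta(1,1)$ and by the diagonal matrices, and hence by $H$. It contains $k_1$ and $k_3$, so $[H,H] \subseteq K'$. Choosing the sign so that $a \equiv 1 \bmod 4$ gives an isomorphism $K' \to K_2$, and $\theta$ sends $-k_1, -k_2, k_3$ to the basis $(0,1,0)$, $(1,1,1)$, $(1,0,0)$. Thus $[H,H] = K'$ and $i_2 = 48$.

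\medskip

\noindent \emph{The case $n = 2$.}
The curve $E_1$ is a twist of the Legendre curve with $\lambda = -r$, and we may take $\Delta_0 \sim 1 + r$ and $\Delta_2 \sim r(1+r)$. Both are positive, so \eqref{independence} applies unless $r$ is a square. Suppose from now on that $r$ is a square. We first determine the $2$-adic image, and then its commutator subgroup.

Apply Lemma \ref{legendrelemma} with $\gamma = \zeta_{16}\gamma_0$, where $\gamma_0$ is the positive eighth root of $r/16$. Then $2\kappa \equiv \chi - 1 + \delta \bmod 16$, where $\delta$ is defined by $\sigma(\gamma_0) = \zeta_{16}^{\delta(\sigma)}\gamma_0$. Put
\[
\mathcal{B} := \{ \beta(\chi(\sigma), b) : \; \sigma \in G_\Q, \;\; b \equiv \chi(\sigma) - 1 + \delta(\sigma) \bmod 16 \}, \qquad H := W\mathcal{B}.
\]
The lower right entry modulo $4$ is a quadratic character of $\Gamma(2)$ which is trivial on $H$. We twist $\rho$ by this character, and now let $\Gamma$ denote the image of the twist. Then $\Gamma \subseteq H$ and $\Gamma W = H$.

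Complex conjugation shows that $g_0 := \beta(-1,-2) \in \mathcal{B}$. We distinguish four cases.
\begin{enumerate}
\item[I.] $r$ is not a fourth power. Then $4 \mid \delta$, and $\delta(\sigma) \equiv 4 \bmod 8$ exactly when $\sigma$ is non-trivial on the real quadratic field $\Q(\gamma_0^2)$. Whether or not this field is $\Q(\sqrt{2})$, there is such a $\sigma$ with $\chi(\sigma) = 5$. So $\beta(5,b) \in \mathcal{B}$ for some $b \in 8\Z_2$, and its commutator with $g_0$ generates $\beta(1, 8\Z_2)$. Hence
\[
\langle g_0, \beta(5,0), \beta(1,8) \rangle \subseteq \mathcal{B} \subseteq \langle g_0, \beta(5,0), \beta(1,4) \rangle.
\]
\item[II.] $r$ is a fourth power, but neither $r$ nor $16r$ is an eighth power. Then $\Q(\gamma_0)$ is a quadratic field not contained in $\Q(\mu_{2^\infty})$, and $\mathcal{B} = \langle g_0, \beta(5,4), \beta(1,8) \rangle$.
\item[III.] $16r$ is an eighth power. Then $\gamma_0 \in \Q$, and $\mathcal{B} = \langle g_0, \beta(5,4), \beta(1,16) \rangle$.
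\item[IV.] $r$ is an eighth power. Then $\gamma_0 \in \sqrt{2}\,\Q$, and $\mathcal{B} = \langle g_0, \beta(-3,4), \beta(1,16) \rangle$.
\end{enumerate}

We claim that $\Gamma = H$. Multiplying $u_{-2}$ and $u_4$ on the left by powers of $u$ turns them into
\[
w := \begin{pmatrix} -3 & -8 \\ 0 & -1/3 \end{pmatrix} \qquad \text{and} \qquad \begin{pmatrix} 9 & -32 \\ 0 & 1/9 \end{pmatrix} = w^2 \beta\left(1, -\frac{16 \cdot 11}{27}\right).
\]
The same row operation shows that $W = \langle u, w, \beta(1,16) \rangle$. The element $u_{-2}$ is conjugate in $H$ to $u^{-1}$. In cases I and II, $\beta(1,16)$ is a square in $H$. In cases III and IV, $u_4$ is conjugate in $H$ to a power of $u$. In every case, therefore, the image of $W$ in $H/\Phi(H)$ is generated by $u$, and so has order at most $2$. Since $\Gamma W = H$, it suffices to find an element of $\Gamma \cap W$ outside $\Phi(H)$.

If $v_2(r) = 0$, then $r \equiv 1 \bmod 8$, and $j(E_1) = 2^8(r^2+r+1)^3/(r^2(r+1)^2)$ has valuation $6$, against Lemma \ref{semistablelemma}(d). So $v_2(r) \neq 0$, and $v_2(1+r)$ is even. As $1 + r$ is a positive non-square, $v_p(1+r)$ is odd for some odd prime $p$. Since $r$ is a square, we then have $v_p(r) = 0$. Inertia at $p$ thus fixes $\gamma$ and $\mu_{2^\infty}$, and so it maps into $\Gamma \cap W$. Moreover $v_p(\Delta_1) = 2v_p(1+r) \equiv 2 \bmod 4$, so by Lemma \ref{semistablelemma}(a) its image contains an element which is not scalar modulo $4$. Such an element of $W$ is congruent to $u$ modulo $4$. It lies outside $\Phi(H)$, because half the lower left entry, taken modulo $2$, is a character of $H$. This proves the claim.

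It remains to compute the index of $S_2 = [H,H]$. This group lies in $U := \{ g \in \SL_2(\Z_2) : g \equiv I \bmod 4 \}$. Following Pink \cite{pink}, for $g \in U$ we write $g = t_g I + \Theta(g)$, where $t_g := \frac{1}{2}\tr g$ and $\Theta(g) \in 4\sll(\Z_2)$. One has $g \equiv I \bmod 2^k$ if and only if $\Theta(g) \in 2^k\sll(\Z_2)$, and in that case $\Theta(g) \equiv g - I \bmod 2^{k+1}$. Furthermore,
\begin{equation} \label{theta}
\Theta(g^{-1}) = -\Theta(g), \qquad \Theta(gg') = t_{g'}\Theta(g) + t_g\Theta(g') + \tfrac{1}{2}[\Theta(g), \Theta(g')].
\end{equation}
Put $\xi := 4f - 4h + 8e$, and let $L := \Z_2\xi + M$, where $M$ is given by the following table.
\[
\begin{array}{|c||c|c|c|c|} \hline
\text{case} & \text{I} & \text{II} & \text{III} & \text{IV} \\ \hline\hline
\text{basis of } M & 8h, \; 8e & 16h, \; 16e & 16(h+e), \; 32e & 32h, \; 16e \\ \hline
[4\sll(\Z_2) : L] & 4 & 16 & 32 & 32 \\ \hline
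\end{array}
\]
We will show that $i_2 = 48 \, [4\sll(\Z_2) : L]$, which is the assertion of (b).

In case I we have $M \subseteq 8\sll(\Z_2) \subseteq L$. In the other cases we have $M \subseteq 16\sll(\Z_2)$ and $32\sll(\Z_2) \subseteq L$. It follows that $[L,L] \subseteq 2L$, so that $U_L := \{ g \in U : \Theta(g) \in L \}$ is a group by \eqref{theta}. It also follows that conjugation by $\Gamma(2)$ carries $M$ into $L$, since it is trivial on $\sll(\F_2)$. Direct calculation, using \eqref{commutators}, gives $u\xi u^{-1} = -11\xi - 64h + 96e$ and the values below.
\[
\begin{array}{|c|c|c|} \hline
g = \beta(a,b) & a \, \Theta([g,u]) & a \, g\xi g^{-1} - \xi \\ \hline\hline
\beta(-1,-2) & -\xi & 0 \\ \hline
\beta(5,0) & -2\xi - 8h + 16e = -8f & -16h + 192e \\ \hline
\beta(1,4) & 4\xi + 56h - 64e & 16h - 32e \\ \hline
\beta(5,4) & 2\xi + 48h - 48e & 288e \\ \hline
\beta(1,8) & 8\xi + 176h - 192e & 32h - 192e \\ \hline
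\beta(-3,4) & 6\xi + 64h - 80e & 32h - 96e \\ \hline
\beta(1,16) & 16\xi + 608h - 640e & 64h - 896e \\ \hline
\end{array}
\]
The group $H$ is generated by $u$ and $\mathcal{B}$. In each case, both entries of the table lie in $L$ for each listed generator of $\mathcal{B}$ (in case I, use the generators of the larger group). Also, by \eqref{commutators}, the group $[\mathcal{B},\mathcal{B}]$ is generated by $I + 8e$, $I + 16e$, $I + 32e$, $I + 16e$ in the four cases, so it lies in $U_L$. Thus $H$ normalizes $U_L$, and $[H,H] \subseteq U_L$. By \eqref{layers}, $i_2 \geq 48 \, [4\sll(\Z_2) : L]$.

For the opposite inequality we exhibit elements of the spaces $V_k$. In all cases, $[g_0,u]$ gives $f + h \in V_2$. In what follows, the element $e$ comes from $[\mathcal{B},\mathcal{B}]$.
\begin{enumerate}
\item[I.] We have $e \in V_3$, and $[\beta(5,0),u]$ gives $f \in V_3$. So $i_2 \leq 48 \cdot 4$.
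\item[II.] We have $e \in V_4$, and $[\beta(1,8),u]$ gives $h \in V_4$. So $i_2 \leq 48 \cdot 4 \cdot 4$.
\item[III.] We have $e \in V_5$. Modulo $32$, one has $[\beta(5,4),u] \equiv \mat{9}{0}{8}{25}$ and $[g_0,u]^2 \equiv \mat{25}{16}{8}{9}$, and their quotient gives $h + e \in V_4$. So $i_2 \leq 48 \cdot 4 \cdot 4 \cdot 2$.
\item[IV.] We have $e \in V_4$, and $[\beta(1,16),u]$ gives $h \in V_5$. So $i_2 \leq 48 \cdot 4 \cdot 4 \cdot 2$.
\end{enumerate}
Hence $i_2 = 192$, $768$, $1536$, $1536$ in the four cases.
\end{proof}

With Propositions \ref{oddprop} and \ref{evenprop} established, the proof of Theorem \ref{indextheorem} is complete.

\end{document}
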